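# Approximate Translation Invariance in Finite Intervals and Marginal Stability of Fronts in Parabolic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theodorakis and Leontidis proposed that the selected front of Fisher's equation is the monotonic one that is approximately translation invariant on a large finite interval. We prove a principle of this kind for parabolic systems of any order, without a comparison principle, with stability taking the place of monotonicity. Under explicit nondegeneracy conditions it is equivalent to marginal stability. For pulled fronts we determine the finite-interval speed up to exponentially small terms, prove that exactly one nearby finite-interval front is stable, and find its leading eigenvalues. For analytic equations, a single linear formula then recovers pushed and pulled speeds with exponential accuracy. An example shows that our condition on the boundaries cannot be dropped.

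## 1. The selection principle

A front invading an unstable state can usually travel at a continuum of speeds, of which localized initial data pick one. The standard criterion for finding it is marginal stability [1]. Uniformly translating pulled fronts that are marginally stable in an exponentially weighted space are known to attract open sets of steep data [2].

Theodorakis and Leontidis [3] proposed another criterion. They solved the traveling wave equation on a long interval, plotted the speed $v$ against the position $\xi_0$ of the front, and found a plateau at the marginally stable speed. Their evidence concerned Fisher's equation. It consisted of an energy argument, a piecewise linear model and numerical solutions.

Several related results are known. Truncation errors are exponentially small for nondegenerate connecting orbits [4], and spectra on long intervals accumulate on the absolute spectrum [5]. An inverse square correction to pulled speeds was derived for cutoffs [6] and for walls or quenches in Ginzburg–Landau models [7], where stability has also been studied [8].

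Closest to our work, Avery, Dedina, Smith and Scheel [9] obtained the leading finite-interval law in model problems and argued that it should be universal. Avery, Holzer and Scheel [10] computed speeds with exponential accuracy by building the tail of the front into the ansatz. We know of no general theorem relating plateaus to marginal stability, nor of a stability proof for truncated pulled fronts in general systems. We shall give both.

Consider

$$u_t=P\,\partial_x^{2m}u+f(u,\partial_xu,\dots,\partial_x^{2m-1}u),\qquad u\in\mathbb R^n, \tag{1}$$

where $f$ is smooth and the eigenvalues of $(-1)^{m+1}P$ have positive real parts. Let $0$ and $u_-$ be uniform steady states, and suppose that all Fourier modes of the linearization at $u_-$ decay.

Put $N=mn$, $\xi=x-vt$ and $U=(u,u',\dots,u^{(2m-1)})$. Steady states in the comoving frame, and their perturbations $e^{\lambda t}w$, satisfy

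$$U'=F(U,v), \tag{2}$$

$$W'=[F_U(U,v)+\lambda J]W. \tag{3}$$

Here $JW=(0,\dots,0,P^{-1}w)$, and $F_v=-JF$. Let $\mathcal D$ be the $N$-dimensional subspace $u=\dots=u^{(m-1)}=0$. On a finite interval we impose

$$U(L_1)\in U_-+\mathcal D,\qquad U(L_2)\in\mathcal D, \tag{4}$$

with $U_-=(u_-,0,\dots,0)$. The eigenvalues of such a solution are those of Eq. (3) with $W\in\mathcal D$ at both ends.

A *front* is a nonconstant solution $Q$ of Eq. (2), with some speed $v^*$, joining $U_-$ at $-\infty$ to $0$ at $+\infty$. It has a *plateau* if there are solutions $(U_k,v_k)$ of Eqs. (2) and (4) on intervals $[-r_k,\ell_k]$ such that

$$r_k,\ell_k\to\infty,\qquad v_k\to v^*,\qquad \sup|U_k-Q|\to0 .$$

The plateau is *stable* if the largest real part of the eigenvalues of $U_k$ has $\limsup\le0$.

We next define marginal stability. Let $A(\lambda,v)=F_U(0,v)+\lambda J$, and let $A_-$ be the corresponding matrix at $U_-$. We omit $v$ when $v=v^*$. Order the eigenvalues $\nu_1,\dots,\nu_{2N}$ of $A(\lambda)$ by increasing real part.

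The *gap is open* at $\lambda$ if $\operatorname{Re}\nu_N<\operatorname{Re}\nu_{N+1}$. A function is then *steep* if it is $O(e^{-\omega\xi})$ at $+\infty$ with $-\omega$ inside the gap. Such a $\lambda$ is an *eigenvalue of the front* if Eq. (3), with $U=Q$, has a nonzero steep solution that decays at $-\infty$.

Let $\Sigma$ consist of all $\lambda$ with $\operatorname{Re}\lambda\ge0$ at which the gap is closed or the front has an eigenvalue. The front is *marginally stable* if

$$0\in\Sigma\subset i\mathbb R .$$

We assume two nondegeneracy conditions, of the type used in [5].

**(H1)** The walls carry no modes of their own. That is, for $\operatorname{Re}\lambda\ge0$, $\mathcal D$ is complementary to the stable subspace of $A_-(\lambda)$. Where the gap is open, it is also complementary to the spectral subspace of $A(\lambda)$ belonging to $\nu_{N+1},\dots,\nu_{2N}$.

**(H2)** $\Sigma$ has no interior points.

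Section 3 shows that (H1) always holds for a single equation of any order.

**Theorem 1.** *A front with a stable plateau is marginally stable. Moreover, one of the following holds at $\lambda=0$.*

*(a) The gap is open and $Q$ is steep.*

*(b) There is a pinched double root: one of the first $N$ roots and one of the last $N$ have a common limit as $\lambda\downarrow0$.*

*(c) The gap is closed, and a nonreal root with real part $\operatorname{Re}\nu_N(0)$ has a real derivative $d\nu/d\lambda$.*

Cases (a) and (b) are the classical nonlinear and linear marginal stability criteria. Case (c) is a coincidence that places two real conditions on the single number $v^*$.

For the converse, call a marginally stable front *simple* if $\Sigma=\{0\}$ and it is of one of the following two types.

**Pushed or metastable.** The gap is open at $0$, $\operatorname{Re}\nu_N(0)<0$, and $Q$ is steep. The zero eigenvalue is algebraically simple. This means that every solution $(W,\tau)$ of $W'=F_U(Q,v^*)W+\tau JQ'$, with $W$ steep and decaying at $-\infty$, is a multiple of $(Q',0)$.

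**Pulled.** We have $\nu_N(0)=\nu_{N+1}(0)=-\eta<0$, no other root has this real part, and $\partial_\lambda\det(\nu-A)\ne0$ there. For all small $\gamma>0$, $Q=O(e^{-(\eta-\gamma)\xi})$, and $Q'$ spans the solutions of Eq. (3) at $\lambda=0$ that obey this bound and decay at $-\infty$.

In the pulled case the local dispersion relation is $\lambda=D(\nu+\eta)^2+\cdots$, and $D>0$ because the gap is open for $\lambda>0$. The double root has a single eigenvector $e$. Let $Y$ be the spectral subspace of $\nu_{N+2},\dots,\nu_{2N}$. We extend (H1) to $\lambda=0$ by requiring $\mathcal D$ to be complementary to $Y\oplus\mathbb Ce$. If $\psi$ is the linear form with $\psi(e)=1$ that vanishes on $\mathcal D\oplus Y$, then

$$\psi(Q(\xi))=(a\xi+b+o(1))\,e^{-\eta\xi}. \tag{5}$$

Simplicity also requires $(a,b)\neq(0,0)$. We put $\vartheta=\pi$ if $a\ne0$, and $\vartheta=\pi/2$ if $a=0$. The second case is the pushed–pulled transition [10].

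Fix a linear form $\phi$ with $\phi(Q'(0))\ne0$. The position $\xi_0$ of a finite-interval front is specified by $\phi(U(\xi_0))=\phi(Q(0))$. We write $\ell=L_2-\xi_0$. The letters $C,\delta$ denote positive constants independent of the interval.

**Theorem 2.** *A simple marginally stable front has a stable plateau. On every sufficiently long interval, and for every $\xi_0$ in its middle half, Eqs. (2) and (4) have a solution $(U,v(\xi_0))$ with position $\xi_0$. It approaches $Q(\cdot-\xi_0)$ uniformly as the interval grows, and has the following properties.*

*(a) In the pushed or metastable case, $v=v^*+O(e^{-\delta\ell})$. One eigenvalue is $\lambda_1=(1+o(1))\,dv/d\xi_0=O(e^{-\delta\ell})$, and all others have $\operatorname{Re}\lambda\le-\delta$.*

*(b) In the pulled case, $v=V(1/\ell)+O(e^{-\delta\ell})$. The function $V$ is smooth near $0$, and analytic if $f$ is. In particular,*

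$$v=v^*-\frac{\pi^2D}{\eta(\ell+b/a)^2}+O(\ell^{-4})\quad(a\ne0),\qquad v=v^*-\frac{\pi^2D}{4\eta\ell^2}+O(\ell^{-3})\quad(a=0). \tag{6}$$

*The distinct eigenvalues, ordered by decreasing real part, satisfy*

$$\lambda_1\sim\frac{dv}{d\xi_0}\sim-\frac{2\vartheta^2D}{\eta\ell^3},\qquad \lambda_j\sim-\frac{D}{\ell^2}\big[(\vartheta+(j-1)\pi)^2-\vartheta^2\big] \tag{7}$$

*for each fixed $j\ge2$. Thus $U$ is strictly stable. Every other solution with position $\xi_0$, in a fixed small uniform neighborhood of $(Q(\cdot-\xi_0),v^*)$, has a positive eigenvalue.*

Part (a) is essentially known [4,5] and is included to complete the equivalence. Apart from the degeneracies excluded above, *a front is stably and approximately translation invariant on large finite intervals if and only if it is marginally stable.*

Reading $v^*$ directly from a pulled plateau gives an error of order $\ell^{-2}$. The same graph contains much more accurate information.

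**Theorem 3.** *In Theorem 2 let $f$ be analytic. Put $L=L_2-L_1$ and $k=\lfloor L/\log L\rfloor$. Then, for either type of front,*

$$v^*=\sum_{j=0}^k\frac{(-1)^{k-j}(k+j)^k}{j!\,(k-j)!}\;v\Big(L_2-\frac{k+j}{3k}L\Big)+O(e^{-\delta L}). \tag{8}$$

## 2. Derivation of the principle

We use one standard fact [11]. Suppose that $M(\xi)\to A$ and that $A$ has no eigenvalue on the line $\operatorname{Re}\nu=-\omega$. Then the solutions of $W'=MW$ that are $O(e^{-\omega\xi})$ form a space whose dimension is the number of eigenvalues to the left of that line.

Hence, where the gap is open, the values at $0$ of the steep solutions form an $N$-dimensional space $S^+(\lambda)$. Since $u_-$ is stable, $A_-(\lambda)$ has $N$ eigenvalues on each side of the imaginary axis for $\operatorname{Re}\lambda\ge0$. The solutions decaying at $-\infty$ therefore give an $N$-dimensional space $S^-(\lambda)$.

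### (a) A distant wall

**Lemma 1.** *Let $A$ have no eigenvalue on $\operatorname{Re}\nu=-\omega$, and let $\mathcal B$ be complementary to the spectral subspace on the right of this line. There are $\varepsilon,C>0$, independent of $s<\ell$, with the following property. If $W'=MW+h$ and $|M-A|\le\varepsilon$ on $[s,\ell]$, and $W(\ell)\in\mathcal B+\beta$, then*

$$\sup e^{\omega\xi}|W|\le C\big(e^{\omega s}|W(s)|+\sup e^{\omega\xi}|h|+e^{\omega\ell}|\beta|\big).$$

*Proof.* Multiplication by $e^{\omega\xi}$ reduces the claim to $\omega=0$. For $M=A$, integrate the stable component forward from $s$. The boundary condition bounds the unstable component at $\ell$ by the stable one and $|\beta|$. Now integrate the unstable component backward. For general $M$, include $(M-A)W$ in $h$ and absorb it into the left side. ∎

The mirror image of this lemma holds at the left wall. Given a plateau, let $S_k^+(\lambda)$ and $S_k^-(\lambda)$ be the images of $\mathcal D$ under the flow of Eq. (3) from $\ell_k$ and from $-r_k$ to $0$.

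**Lemma 2.** *Let $\lambda_k\to\lambda_0$, where $\operatorname{Re}\lambda_0\ge0$ and (H1) holds at $\lambda_0$. Then $S_k^-(\lambda_k)\to S^-(\lambda_0)$. If the gap is open at $\lambda_0$, then also $S_k^+(\lambda_k)\to S^+(\lambda_0)$. In particular, eigenvalues of $U_k$ cannot accumulate at $\lambda_0\notin\Sigma$.*

*Proof.* Apply Lemma 1 on $[s,\ell_k]$, with $s$ large and fixed. Solutions starting in $S_k^+$ obey $|W(\xi)|\le Ce^{-\omega\xi}|W(0)|$, so their limits are steep. Every limit of $S_k^+$ therefore lies in $S^+$, and equals it by dimension. The left side is treated in the same way. At an eigenvalue, $S_k^+$ and $S_k^-$ intersect nontrivially, and this passes to the limit. ∎

The eigenvalues with $\operatorname{Re}\lambda\ge-1$ are also bounded uniformly in $k$. Indeed, choose an inner product in which $(-1)^{m+1}P$ is positive. The coefficients of the linearization and their derivatives are uniformly bounded. For an eigenfunction of unit $L^2$ norm, integration by parts gives

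$$\operatorname{Re}\lambda\le C-\delta\|w^{(m)}\|_{L^2}^2,\qquad |\lambda|\le C(1+\|w^{(m)}\|_{L^2}^2). \tag{9}$$

### (b) Proof of Theorem 1

Let $\mathbb C_+$ be the open right half plane, and put $g(\lambda)=-\sum_{j\le N}\operatorname{Re}\nu_j(\lambda)$. We use a normal family argument of the kind employed for zeros of partition functions [12].

(i) We first show that $g$ is harmonic. Transport a fixed $N$-vector representing $\mathcal D$ from each wall to $0$. This gives $N$-vectors $\Omega_k^\pm(\lambda)$, entire in $\lambda$.

Along the flow, the logarithmic derivative of the norm of such an $N$-vector is $\operatorname{Re}\operatorname{tr}(\Pi M\Pi)$. Here $M$ is the matrix in Eq. (3), and $\Pi$ is the orthogonal projection onto the transported subspace.

Suppose that the gap is open, and take points $\xi_k$ with $\xi_k\to\infty$ and $\ell_k-\xi_k\to\infty$. The proof of Lemma 2, centered at $\xi_k$, shows that the subspace transported from the right wall tends there to the spectral subspace of $\nu_1,\dots,\nu_N$. Integrating the logarithmic derivative, which is bounded, gives

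$$\ell_k^{-1}\log|\Omega_k^+(\lambda)|\to g(\lambda). \tag{10}$$

Take a small closed disc in $\mathbb C_+$. Divide $\Omega_k^-$ by one of its coordinates, chosen not to vanish on $S^-(\lambda)$ in the disc. By Lemma 2 the result is analytic for large $k$ and has a uniform nonzero limit.

The zeros of $\Delta_k=\Omega_k^-\wedge\Omega_k^+$ are the eigenvalues of $U_k$. By stability, the disc contains none for large $k$. Thus $\ell_k^{-1}\log|\Delta_k|$ is harmonic, and it is uniformly bounded above by Gronwall's inequality.

Outside $\Sigma$ the spaces $S^\pm$ are transverse, so this function tends to $g$ by Eq. (10). Such points are dense by (H2). Harnack's compactness theorem and the continuity of $g$ show that $g$ is harmonic in $\mathbb C_+$.

(ii) Write $g=\operatorname{Re}G$, with $G$ analytic in $\mathbb C_+$. The numbers $-\sum_{j\in I}\nu_j$, with $|I|=N$, are the roots of a monic polynomial $\chi(z)$ whose coefficients are analytic in $\lambda$. Their largest real part is $g$.

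Near a point outside $\Sigma$, we can adjust an imaginary constant so that $G=-\sum_{j\le N}\nu_j$. By continuation, $\chi=(z-G)\tilde\chi$ throughout $\mathbb C_+$. Consequently,

$$\operatorname{Re}\nu_N-\operatorname{Re}\nu_{N+1}=\max\{\operatorname{Re}(z-G):\tilde\chi(z)=0\}.$$

The right side is continuous, and away from a discrete set it is locally a maximum of harmonic functions. It is therefore subharmonic. It is nonpositive and somewhere negative, so the maximum principle makes it negative everywhere. The gap is thus open throughout $\mathbb C_+$.

We can now normalize $\Omega_k^+$ as we did $\Omega_k^-$. Then $\Delta_k$ converges uniformly on small discs to an analytic function whose zeros are the eigenvalues of the front. This function is not identically zero, by (H2), so Hurwitz's theorem shows that it has no zeros. Hence $\Sigma\subset i\mathbb R$.

(iii) If the gap is closed at $0$, then $0\in\Sigma$. If it is open, write the nonlinear equation as

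$$U_k'=M_kU_k,\qquad M_k=\int_0^1F_U(tU_k,v_k)\,dt .$$

Lemma 1 gives $|U_k|\le Ce^{-\omega\xi}$ for $\xi\geq0$, with $-\omega$ in the gap. Thus $Q$ and $Q'=F(Q,v^*)$ are steep, and again $0\in\Sigma$. This is case (a).

(iv) Suppose that neither (a) nor (b) holds. The first $N$ roots and the last $N$ then have disjoint limits at $0$. Each group is invariant under conjugation for $\lambda>0$. Choose limits $\alpha$ and $\beta$ from the first and second groups on the line $\operatorname{Re}\nu=\operatorname{Re}\nu_N(0)$.

The means of the roots near $\alpha$ and near $\beta$ are analytic at $\lambda=0$. In $\mathbb C_+$, every root near $\alpha$ lies to the left of the mean near $\beta$. Its real part is therefore at most $\operatorname{Re}\alpha+C|\lambda|$. Since the mean of these roots is $\alpha+O(\lambda)$, each has real part $\operatorname{Re}\alpha+O(|\lambda|)$.

This excludes a leading Puiseux term $c\lambda^s$ with $0<s<1$, because its real part cannot vanish in every direction of $\mathbb C_+$. The same reasoning applies at $\beta$. The branches are therefore $\alpha+c\lambda+o(\lambda)$ and $\beta+c'\lambda+o(\lambda)$.

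The open gap gives $\operatorname{Re}[(c'-c)\lambda]\ge0$ in $\mathbb C_+$, so $c'-c$ is real. One of $\alpha,\beta$ is nonreal, say $\alpha$. Applying the same argument to the conjugate branch shows that $c'-\bar c$ is real. Hence $c$ is real, which is case (c). ∎

### (c) A uniformly solvable problem

We turn to Theorem 2. Translate $\xi_0$ to $0$, so that the interval is $[-r,\ell]$ with $1/3\le r/\ell\le3$. Derivatives with respect to $\xi_0$ will always refer to the original, fixed interval. Put $\|W\|=\sup|W(\xi)|\max(1,e^{\omega\xi})$, and consider

$$\begin{gathered}W'=F_U(Q,v^*)W+\tau JQ'+h,\\ W(-r)\in\mathcal D+\beta_-,\qquad W(\ell)\in\mathcal B+\beta_+,\qquad\phi(W(0))=p.\end{gathered} \tag{11}$$

In the pushed case, we choose $\omega>0$ with $-\omega$ in the gap, take $\mathcal B=\mathcal D$, and treat $\tau$ as unknown.

In the pulled case, we take $\omega=\eta-\gamma$, $\tau=0$ and $\mathcal B=\mathcal D\oplus\operatorname{span}e$. Thus one boundary condition is temporarily relaxed.

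**Lemma 3.** *For large $\ell$, Eq. (11) has a unique solution, and*

$$\|W\|+|\tau|\le C\big(\|h\|+|\beta_-|+e^{\omega\ell}|\beta_+|+|p|\big).$$

*Proof.* The number of conditions equals the number of free constants, so it suffices to prove the estimate. If it fails, there are solutions on growing intervals with $\|W\|+|\tau|=1$ and data tending to zero.

A subsequence converges locally to a homogeneous solution on the line with finite norm. It decays at $-\infty$, because $A_-(0)$ is hyperbolic. Simplicity and $\phi(W(0))=0$ force both $W$ and $\tau$ to vanish in the limit. Lemma 1, applied at both walls, then gives $\|W\|\to0$, a contradiction. ∎

The proof also allows slightly stronger exponential weights at both ends. Letting $r,\ell\to\infty$ gives solvability on the line, where uniqueness follows from simplicity. The estimate survives small perturbations of the coefficients.

### (d) Pushed and metastable case

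Set $U=Q+W$ and $\tau=v^*-v$. We obtain Eq. (11) with $p=0$, a quadratic remainder $h$, and weighted boundary data of size $O(e^{-\delta\ell})$. The contraction principle gives a solution with $\|W\|+|v-v^*|=O(e^{-\delta\ell})$. It depends smoothly on $\xi_0$ by the implicit function theorem.

For $\lambda$ in a fixed small disc, Lemma 3 gives a unique solution $(Z,\tau(\lambda))$ of

$$Z'=[F_U(U,v)+\lambda J]Z+\tau JU',\qquad Z(-r),Z(\ell)\in\mathcal D,\qquad \phi(Z(0))=\phi(U'(0)).$$

By uniqueness, an eigenfunction cannot have $\phi(Z(0))=0$. The eigenvalues in the disc are therefore exactly the zeros of the analytic function $\tau$.

The pair $(U',-\lambda)$ solves this problem up to exponentially small boundary data. Hence $\tau=-\lambda+O(e^{-\delta\ell})$. At $\lambda=0$ the exact solution is $Z=-\partial_{\xi_0}U$, with $\tau=dv/d\xi_0$. Rouché's theorem and Cauchy's estimate give a single zero, with the stated asymptotics.

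Since $\Sigma=\{0\}$, Lemma 2 and Eq. (9) place all eigenvalues outside the disc in $\operatorname{Re}\lambda\le-\delta$. This proves Theorem 2(a). ∎

### (e) Pulled case

Eigenvalues outside a small disc $|\lambda|\le\rho$ are controlled as in (d). We shall reduce existence and the remaining spectrum to two scalar equations.

(i) *The relaxed problem.* Take $\gamma<\eta/4$ small, so that all roots of $A(0)$ other than the double root lie more than $3\gamma$ from $\operatorname{Re}\nu=-\eta$.

For every $v$ near $v^*$, Lemma 3 and the contraction principle give a unique solution $U(\cdot;v)$ of Eq. (2) near $Q$ that satisfies the left boundary condition, the position condition and $U(\ell)\in\mathcal B$.

On the line, the same argument with slightly stronger weights gives fronts $Q_v$. They depend smoothly on $v$, and analytically if $f$ is analytic. They solve the relaxed problem up to exponentially small boundary data, so

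$$\|U-Q_v\|+\|\partial_v(U-Q_v)\|=O(e^{-\delta\ell}). \tag{12}$$

The derivative estimate follows by interpolation, since the second $v$-derivatives are uniformly bounded.

Likewise, for small $\lambda$, Eq. (3) has a unique solution $Z$ with

$$Z(-r)\in\mathcal D,\qquad Z(\ell)\in\mathcal B,\qquad\phi(Z(0))=\phi(U'(0)).$$

It is analytic in $\lambda$ and lies within $O(e^{-\delta\ell})$ of its counterpart $Z_\infty$ on the line. At $\lambda=0$, uniqueness gives

$$Z=-\partial_{\xi_0}U\quad\text{(at fixed }v),\qquad Z_\infty=Q_v'. \tag{13}$$

(ii) *The remaining boundary condition.* Let $X,E,Y$ be the spectral subspaces of $A(\lambda,v)$ belonging to the first $N-1$ roots, the two central roots and the last $N-1$ roots. Write the central roots as $\mu\pm i\kappa$. Both $\mu$ and $\kappa^2$ are analytic in $(\lambda,v)$.

The dispersion relation is $\lambda=(v-v^*)\nu+D(\nu+\eta)^2+\cdots$. It gives

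$$\kappa^2=-\frac{\lambda+\eta(v-v^*)}{D}+O(|\lambda|^2+|v-v^*|^2). \tag{14}$$

On $E$ we have $(A-\mu)^2=-\kappa^2$, and hence

$$e^{A\ell}=e^{\mu\ell}\Big[\cos\kappa\ell+(A-\mu)\frac{\sin\kappa\ell}{\kappa}\Big]. \tag{15}$$

Continue $\psi$ to nearby $(\lambda,v)$ by requiring that it vanish on $\mathcal D\oplus Y$ and that $\psi(e)=1$. Its restriction to $\mathcal B$ is independent of $(\lambda,v)$ and has kernel $\mathcal D$. Therefore $U$ satisfies Eq. (4) exactly when $\psi(U(\ell))=0$. As in (d), a small $\lambda$ is then an eigenvalue exactly when $\psi(Z(\ell))=0$.

For $\xi\ge0$ write $U'=A(0,v)U+\mathcal R$. The remainder is $O(e^{-2\omega\xi})$, and $2\omega>\eta+2\gamma$. With $\Pi_X,\Pi_E$ the spectral projections, variation of constants gives

$$\Pi_XU(\ell)=O(e^{-(\eta+2\gamma)\ell}),\qquad \Pi_EU(\ell)=e^{A\ell}\Big[\Pi_EU(0)+\int_0^\ell e^{-As}\Pi_E\mathcal R\,ds\Big].$$

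By Eq. (12), the bracket is $y(v)+O(e^{-\delta\ell})$, where $y(v)=\lim_{\xi\to\infty}e^{-A\xi}\Pi_EQ_v(\xi)$. The corresponding integral over $[0,\infty)$ shows that $y$ is smooth, or analytic, with $Q_v$. It also establishes Eq. (5).

The same calculation applies to $Z$, with a limit vector $z(\lambda,v)$. By Eq. (13), $z(0,v)=Ay(v)$.

Shrink the neighborhood of $(0,v^*)$ so that $|\kappa|$ is small compared with $\delta$, and then decrease $\delta$. Eq. (15) yields

$$\Phi:=e^{-\mu\ell}\psi(U(\ell))=a(v)\frac{\sin\kappa\ell}{\kappa}+b(v)\cos\kappa\ell+O(e^{-\delta\ell}), \tag{16}$$

$$\Psi:=e^{-\mu\ell}\psi(Z(\ell))=\tilde a(\lambda,v)\frac{\sin\kappa\ell}{\kappa}+\tilde b(\lambda,v)\cos\kappa\ell+O(e^{-\delta\ell}). \tag{17}$$

In Eq. (16) everything is evaluated at $\lambda=0$, with $a(v)=\psi((A-\mu)y)$ and $b(v)=\psi(y)$. These equal $a,b$ at $v^*$. The coefficients $\tilde a,\tilde b$ are defined in the same way from $z$, so

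$$\tilde a(0,v)=\mu a(v)-\kappa^2b(v),\qquad\tilde b(0,v)=\mu b(v)+a(v). \tag{18}$$

The error in Eq. (16) may be differentiated once in $v$, by Eq. (12), because differentiating the exponentials costs only powers of $\ell$. The error in Eq. (17) may be differentiated in $\lambda$ by Cauchy's estimate.

(iii) *The speed.* Put $s=1/\ell$ and $\theta=\kappa(0,v)\ell$. By Eq. (14), $v$ is analytic in $\theta^2s^2$, and $v=v^*-D\theta^2s^2/\eta+O(s^4)$ for bounded $\theta$.

If $a\ne0$, the equation $\Phi=0$ without its error term reads

$$a(v)\sin\theta+s\theta\,b(v)\cos\theta=0 .$$

The implicit function theorem gives a root $\theta=\pi-\pi(b/a)s+O(s^2)$.

If $a=0$, write $a(v)=\kappa^2a_1(v)$. The equation becomes

$$s\theta\,a_1(v)\sin\theta+b(v)\cos\theta=0,$$

with a root $\theta=\pi/2+O(s)$.

These roots define $V(s)$. They are simple, so restoring the error moves them by $O(e^{-\delta\ell})$. This proves existence and Eq. (6).

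(iv) *The spectrum.* Define

$$K(\zeta)=a\frac{\sin\sqrt\zeta}{\sqrt\zeta},\ \ c_\ell=\ell\quad(a\ne0);\qquad K(\zeta)=b\cos\sqrt\zeta,\ \ c_\ell=1\quad(a=0).$$

The zeros of $K$ are simple and equal $\vartheta_j^2$, where $\vartheta_j=\vartheta+(j-1)\pi$. For bounded $\theta$ and $\lambda\ell^2$, Eqs. (14)–(18) give

$$\Phi/c_\ell=K(\theta^2)+o(1),\qquad \Psi/c_\ell=-\eta K(\theta^2-\lambda\ell^2/D)+o(1). \tag{19}$$

These limits hold with one derivative in $\theta^2$ and in $\lambda\ell^2$, respectively. For our solution $\theta\to\vartheta$. By Hurwitz's theorem, the eigenvalues of size $O(\ell^{-2})$ are precisely

$$\lambda_j=D(\vartheta^2-\vartheta_j^2+o(1))/\ell^2 .$$

They are real, by conjugation symmetry.

We must exclude larger eigenvalues in the disc. Fix $R$, and consider $\operatorname{Re}\lambda\ge-R/\ell^2$ and $R'/\ell^2\le|\lambda|\le\rho$, with $R'$ large. Eq. (14) gives $|\operatorname{Im}\kappa|\ge|\kappa|/2$, with $|\kappa|\ell$ large. Thus $|\cos\kappa\ell|\ge1$ and $1/2\le|\tan\kappa\ell|\le2$. Moreover,

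$$\Psi/\cos\kappa\ell=\tilde a\,\kappa^{-1}\tan\kappa\ell+\tilde b+o(1).$$

If $a\ne0$, the first term dominates when $\rho$ is small. If $a=0$, then $\tilde a=O(|\kappa|^2)$ and $\tilde b$ is close to $-\eta b$, so the second term dominates. In neither case is there a zero. Since $R$ is arbitrary, the $\lambda_j$ are the leading eigenvalues.

It remains to find $\lambda_1$, which so far is only known to be $o(\ell^{-2})$. Differentiating $\psi(U(L_2))=0$ along the plateau and using Eq. (13) gives the exact identity

$$\Psi(0,v)=\Phi_v\,\frac{dv}{d\xi_0}.$$

For $\lambda=o(\ell^{-2})$, Eq. (19) gives

$$\Psi_\lambda\sim-\Phi_v\sim\eta c_\ell K'(\vartheta^2)\ell^2/D .$$

Finally, Eqs. (16)–(18) and $\Phi=0$ give

$$\Psi(0,v)=a(v)\cos\theta-b(v)\kappa\sin\theta+O(e^{-\delta\ell})\sim2\vartheta^2c_\ell K'(\vartheta^2)/\ell .$$

Hence $\lambda_1\sim-\Psi(0,v)/\Psi_\lambda\sim dv/d\xi_0\sim-2\vartheta^2D/(\eta\ell^3)$. This completes Eq. (7).

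(v) *The other solutions.* Take any solution with the same position, uniformly close to $(Q,v^*)$. Lemma 1, applied as in (b)(iii) with the subspace $\mathcal B$, bounds it by $Ce^{-(\eta-\gamma/2)\xi}$ for $\xi\geq0$. It is therefore close to $Q$ in the weighted norm. Thus it equals $U(\cdot;v)$ for some zero $v$ of $\Phi$.

If $v\ge v^*$, then $\kappa$ is imaginary and

$$\Phi/\cos\kappa\ell=a(v)\frac{\tanh|\kappa|\ell}{|\kappa|}+b(v)+o(1).$$

The first term dominates if $a\neq0$, and the second if $a=0$. There is no such solution.

If $v<v^*$ and $\theta\le3\pi$, Eq. (19) places $\theta$ near some $\vartheta_j$. The case $j=1$ is our solution. For $j\ge2$, Eq. (19) gives a positive eigenvalue asymptotic to $D(\vartheta_j^2-\vartheta^2)/\ell^2$.

If $\theta>3\pi$, let $\lambda$ increase from $0$ until $\kappa=0$. This happens inside the disc, by Eq. (14). Along the way $\kappa\ell$ takes the values $\vartheta+3\pi/2$ and $\vartheta+\pi/2$. Eq. (17) gives $\Psi$ opposite signs at these two points, so there is again a positive eigenvalue. This completes Theorem 2. ∎

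### (f) Proof of Theorem 3

The weights $w_j$ in Eq. (8) are those of Richardson extrapolation [13]. Taking the $k$th difference of $x^{k-p}$ shows that $\sum_jw_j(k+j)^{-p}$ equals $1$ for $p=0$ and $0$ for $1\le p\le k$. Also,

$$\sum_j|w_j|\le\frac{(2k)^k2^k}{k!}\le 11^k=e^{o(L)}.$$

All sample points lie in the middle third of the interval. There $v=V(1/\ell)+O(e^{-\delta L})$, where $V$ is analytic and $V(0)=v^*$. In the pushed case $V$ is constant.

The sum annihilates the Taylor terms of $V$ of degrees $1$ to $k$. The Taylor remainder is at most $C(C/L)^{k+1}\le e^{-L+o(L)}$. Both errors remain exponentially small after multiplication by $e^{o(L)}$. ∎

## 3. Analytic examples

### (a) Checking the hypotheses

For $n=1$, the matrices $A$ and $A_-$ are companion matrices. Every $m$-dimensional invariant subspace is the solution space of a differential equation of order $m$. A solution with $m$ vanishing initial data is zero, so (H1) always holds.

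Next let $n=2$, $m=1$, $f=f(u)$ and $v^*\ne0$. Suppose that a two-dimensional invariant subspace contains $(0,p)\ne0$. It is then spanned by $(0,p)$ and $A(0,p)=(p,-v^*P^{-1}p)$. The first component of $A^2(0,p)$ forces $p$ to be an eigenvector of $P$. The second forces it to be an eigenvector of the Jacobian of $f$. Thus (H1) holds whenever $P$ shares no eigenvector with $f'(0)$ or $f'(u_-)$.

Condition (H2) holds whenever the gap is open on a connected dense subset of $\mathbb C_+$. Indeed, the eigenvalues are locally the zeros of an analytic Evans function, and Eq. (9) excludes large real ones.

### (b) Fisher's equation

For $u_t=u_{xx}+f(u)$ with $u_-=1$ and $f'(1)<0$, both hypotheses are automatic. Multiplication by $e^{v\xi/2}$ identifies $\Sigma$ with the nonnegative spectrum of the self-adjoint operator $\partial_\xi^2+f'(q)-v^2/4$, where $q$ is the profile.

By Sturm's theorem, marginal stability means that $q$ is monotonic and that either $q$ is steep or $v^2=4f'(0)$. For $f>0$ on $(0,1)$ and $f'(0)>0$, this characterizes the monotonic front of minimal speed [14]. For $f'(0)<0$ it characterizes the monotonic front into the metastable state.

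These fronts are simple, by self-adjointness and because the solutions decaying at $-\infty$ form a line. Theorems 1 and 2 thus contain the selection claim of [3] for all such smooth $f$.

The cubic example of [3] changes from pushed to pulled at $f=u(1-u)(1+2u)$. There $q=1/(1+e^\xi)$, so $a=0$ and $\eta=D=1$. We obtain

$$v=2-\frac{\pi^2}{4\ell^2}+O(\ell^{-3}),\qquad\lambda_1\sim-\frac{\pi^2}{2\ell^3},\qquad\lambda_j\sim-\frac{j(j-1)\pi^2}{\ell^2}\quad(j\ge2).$$

### (c) An equation without a comparison principle

Consider $u_t=-\epsilon^2u_{xxxx}+u_{xx}+u-u^2$, and put

$$D=\sqrt{1-12\epsilon^2},\qquad\eta^2=\frac{2}{1+D},\qquad v^*=2\eta-4\epsilon^2\eta^3 .$$

For small $\epsilon$, Avery and Garénaux [15] constructed a front of speed $v^*$ with $q\sim\xi e^{-\eta\xi}$. They showed that, in the weight $e^{\eta\xi}$ on the right, the Fourier modes ahead of it decay, except for the simple double root at $\lambda=0$. They also showed that the weighted linearization has no eigenvalue with $\operatorname{Re}\lambda\ge0$ and no bounded zero mode.

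Hence $\Sigma=\{0\}$. A second solution of the kind allowed in our definition could be combined with $Q'$ to cancel the term $\xi e^{-\eta\xi}$, which would give a bounded zero mode. The front is therefore simple, with $a\ne0$, and Eqs. (6)–(8) hold with these constants.

### (d) A stable plateau at a wrong speed

Condition (H1) cannot be dropped. With $p=u-w_x$, consider

$$u_t=u_{xx}+c\,p_x-w_x+p(1-p),\qquad w_t=w_{xx}-w+cp .$$

This has the form (1), with $P$ triangular and of unit diagonal. The combination $p$ obeys $p_t=p_{xx}+p(1-p)$.

Put $s_\pm=\sqrt{v^2/4+\lambda\pm1}$. Fix any $v^*>2$, and let $c$ be the value of $s_++s_-$ at $(0,v^*)$. Let $p$ be the monotonic Fisher front of speed $v^*$, and let $w$ be the bounded traveling solution of the second equation.

The spatial exponents ahead of the front are $-v/2\pm s_-$ and $-v/2\pm s_+$, so the gap is open for $\operatorname{Re}\lambda\ge0$. The front decays with the slow exponent $-v^*/2+s_-$. By (b), an eigenfunction would have zero $p$-component, and then zero $w$-component. Thus $\Sigma$ is empty, and the front is not marginally stable.

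The two slow modes have $(p,w)=(0,1)$ and $(1,c/2)$. The form $\psi=u-(s_+-v/2)w$ vanishes on $\mathcal D$ and on the first mode. On the second it equals

$$1-\frac{c}{s_++s_-}.$$

At $v=v^*$ this vanishes only for $\lambda=0$, because $s_+^2-s_-^2=2$. At the left wall, a stable solution with $w=0$ has $u=p\,(1+c/(2s_+))$, so there is no wall mode there. Condition (H1) therefore fails only at $\lambda=0$.

Now repeat steps (i) and (ii) of Section 2(e), with $\eta=v^*/2-s_-$. Take $Y$ and $E$ to be the lines of the first and second slow modes, and $\mathcal B=\{w=0\}$. Lemma 3 applies because $Q'$ spans the bounded zero modes. We obtain

$$\Phi=y(v)\Big(1-\frac{c}{s_++s_-}\Big)+O(e^{-\delta\ell}),\qquad y(v^*)\ne0 .$$

The main term changes sign at $v^*$, so the front has a plateau. Lemma 2 and Eq. (9) show that it is stable. A wall mode can thus produce a stable plateau at any prescribed speed above $2$.

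## 4. Concluding remarks

The agreement between plateaus and marginal stability observed in [3] does not depend on the scalar equation or its mechanical potential. A distant wall admits only a steep front or a closed gap, and stability confines $\Sigma$ to the imaginary axis. For simple fronts, the slope of the plateau is asymptotically the eigenvalue into which the wall turns the translation mode.

In practice one computes $v(\xi_0)$ on a single long interval, checks stability, and applies Eq. (8). That formula uses neither the dispersion relation nor the type of the front. It amplifies errors in the data by at most $11^k$.

Our results concern uniformly translating fronts with a uniform wake, and do not cover pattern-forming fronts. They identify the plateau principle with a spectral property. Attraction of steep initial data is a separate matter, which follows under the weighted hypotheses of [2]. Without a common exponential weight, nonlinear resonances can affect the spreading speed [16], and we make no claim about them.
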